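\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\def\rwr{\mathrel{\mathrm{wr}}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\Ga}{\Gamma}
\newcommand{\ga}{\gamma}
\newcommand{\p}{\varphi}
\newcommand{\ep}{\varepsilon}
\newcommand{\inv}{^{-1}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\St}{\mathrm{St}}

\begin{document}
\title[Kesten spectral measures of Cayley machines]{The Kesten Spectral Measures of Cayley Machines of Non-abelian Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kambites, Silva and Steinberg calculated the Kesten spectral measure of the group generated by the Cayley machine of a finite abelian group $G$. We treat arbitrary finite $G$. Their formula holds if and only if $G$ is nilpotent of class at most two. We extend it to all $G$ with non-trivial centre, for which the measure is again discrete. For every $G$ we determine the order of decay of the measure at the edge of the spectrum. The return probabilities are $\exp(-\Theta(m^{d/(d+2)}))$, with $d=\lceil c/2\rceil$, if $G$ is nilpotent of class $c$, and $\exp(-\Theta(m/\log^2m))$ if $G$ is not nilpotent.
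\end{abstract}
\maketitle

\section{Introduction}

Kesten \cite{Kesten} attached to each symmetric random walk on a discrete group a probability measure on $[-1,1]$ whose moments are the return probabilities. This measure can seldom be written down. When the group is generated by a finite automaton, it acts on the levels of a rooted tree, and Bartholdi and Grigorchuk \cite{BG} showed how the spectra of the resulting finite Schreier graphs can sometimes be found recursively. The limiting distribution of their eigenvalues is called the Kesten--von Neumann--Serre (KNS) spectral measure.

Grigorchuk and \.Zuk \cite{GZ} used this approach to prove that a walk on the lamplighter group $\Z/2\Z\rwr\Z$ has a discrete Kesten measure. Dicks and Schick \cite{DS} allowed any finite group of lamps, and Bartholdi and Woess \cite{BW} passed to Diestel--Leader graphs. See \cite{LNW,GLN,GS} for later work on lamplighter spectra.

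The lamplighter automaton is the Cayley machine of $\Z/2\Z$. Let $\Ga_G$ be the group generated by the Cayley machine of a finite group $G$ of order $n\ge2$, and let $\mu_G$ be its Kesten measure for the automaton generators. The main theorem of Kambites, Silva and Steinberg \cite{KSS} states that the KNS measure is always
\begin{equation}\label{kappa}
\kappa_n=\sum_{q=2}^\infty\ \sum_{\substack{1\le p<q\\ (p,q)=1}}\frac{(n-1)^2}{n^q-1}\,\delta_{\cos\frac pq\pi}
=\sum_{q=2}^\infty\frac{(n-1)^2}{n^q}\sum_{p=1}^{q-1}\delta_{\cos\frac pq\pi},
\end{equation}
that $\mu_G$ has support $[-1,1]$, and that $\mu_G=\kappa_n$ if $G$ is abelian. In the abelian case $\Ga_G\cong G\rwr\Z$, by work of Silva and Steinberg \cite{SS}.

For non-abelian $G$, the closest subsequent work is that of Yang \cite{Yang1,Yang2}, which extends an unpublished calculation of Pochon. When $G$ is nilpotent of class two, Yang found a presentation and a normal form for $\Ga_G$, and showed that it is a cocompact lattice in the isometry group of a Diestel--Leader graph. The equality $\mu_G=\kappa_n$ for such $G$ can be deduced from his results and \cite{BW}. For all other $G$, we know of no description of $\mu_G$ beyond its support.

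In this paper we study $\mu_G$ for every finite group. We first extend the calculation to all $G$ with non-trivial centre, and so to all nilpotent groups. The measure is discrete, and is given by a series of eigenvalue distributions of explicit finite matrices, which reduces to \eqref{kappa} for abelian $G$ (Theorem \ref{centre}).

Next we determine, with no hypothesis on $G$, the behaviour of $\mu_G$ near $1$ and the decay of the return probabilities $p_{2m}$ (Theorem \ref{edge}). If $G$ is nilpotent of class $c$ and $d=\lceil c/2\rceil$, then
\[
-\log\mu_G([1-\ep,1])\asymp\ep^{-d/2},\qquad -\log p_{2m}\asymp m^{d/(d+2)}.
\]
If $G$ is not nilpotent, then
\[
\log\bigl(-\log\mu_G([1-\ep,1])\bigr)\asymp\ep^{-1/2},\qquad -\log p_{2m}\asymp m/\log^2m.
\]
Here $\asymp$ means that the ratio eventually lies between two positive constants depending on $G$. Thus, while the KNS measure sees only the order of $G$, the Kesten measure detects nilpotency and determines the class to within one.

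Finally, we find the exact range of the formula of \cite{KSS}. The equality $\mu_G=\kappa_n$ holds precisely when $G$ is nilpotent of class at most two. In every other case the numbers $\cos\frac pq\pi$ are still atoms of $\mu_G$, but they do not carry all of its mass (Theorem \ref{range}). As by-products, we decide when $\Ga_G$ is quasi-isometric to a lamplighter group and when it has bounded torsion. We have not been able to decide whether $\mu_G$ is discrete when $G$ has trivial centre.

\section{Cayley machines, Markov operators and spectral measures}

In this section, we fix notation and collect the facts that we need about Cayley machines. Throughout, $G$ is a finite group of order $n\ge2$, and $g^h=h\inv gh$.

\subsection{Cayley machines}
Write $w\in G^\omega$ as $(w(0),w(1),\ldots)$, with the convention $w(-1)=1$. Define a permutation $x$ of $G^\omega$ by
\begin{equation}\label{defx}
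(xw)(j)=w(j-1)\inv w(j),\qquad (x\inv w)(j)=w(0)w(1)\cdots w(j).
\end{equation}
For $g\in G$, let $g_0$ be the permutation that multiplies $w(0)$ on the left by $g$. The state $g$ of the Cayley machine computes $x\inv g_0$. Hence $\Ga=\Ga_G$ is generated by the symmetric set
\[
S=\{g_0x\mid g\in G\}\cup\{x\inv g_0\mid g\in G\}.
\]
All word lengths refer to $S$.

For $i\in\Z$, put $g_i=x^ig_0x^{-i}$, and for $Q\le G$ put $Q_i=\{g_i\mid g\in Q\}$. Subscripts on elements and subgroups of $G$ always have this meaning. Note that $g_i$ has length at most $2i+2$ for $i\ge0$. Set
\[
N=\langle G_i\mid i\in\Z\rangle,\qquad H_k=\langle G_0,\ldots,G_{k-1}\rangle,\qquad H_0=1.
\]
If $L\trianglelefteq K\le G$, then $\langle x,K_0\rangle$ preserves $K^\omega$ and acts on $(K/L)^\omega$. This gives a surjection
\begin{equation}\label{section}
\langle x,K_0\rangle\longrightarrow\Ga_{K/L},\qquad x\mapsto x,\quad g_i\mapsto(gL)_i.
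\end{equation}

The next lemma is a form of the depth calculation of \cite{SS}.

\begin{lemma}\label{depth}
\begin{enumerate}
\item[(i)] If $i\ge0$ and $g\ne1$, then $g_i$ changes letter $i$ of every word, and changes no later letter.
\item[(ii)] If $a\le b$ and $w\in G^\omega$, then the map $(\ga_a,\ldots,\ga_b)\mapsto\ga_a\cdots\ga_bw$ is a bijection from $G_a\times\cdots\times G_b$ onto the orbit $\langle G_a,\ldots,G_b\rangle w$.
\item[(iii)] The group $H_k$ acts faithfully and transitively on $G^k$, and
\[
n^k\le|H_k|\le n^{n^k}.
\]
\end{enumerate}
\end{lemma}
\begin{proof}
Part (i) is clear for $i=0$. Assume it for $i$, and put $y=x\inv w$ and $y'=g_iy$. Letter $j$ of $g_{i+1}w$ is $y'(j-1)\inv y'(j)$. This differs from $w(j)$ when $j=i+1$, and equals $w(j)$ when $j>i+1$.

In (ii) we may conjugate by a power of $x$ and assume that $a=0$. Letter $b$ of $\ga_0\cdots\ga_bw$ is letter $b$ of $\ga_bw$, which determines $\ga_b$ by (i). Continuing with $\ga_bw$ in place of $w$, we see that the map is injective. It is surjective because, by (i), the orbit has at most $n^{b+1}$ points.

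Faithfulness and transitivity follow from (i) and (ii). Every element of $\Ga$ multiplies each letter on the left by a function of the earlier letters, since this is true of the generators. Hence $\log_n|H_k|\le1+n+\cdots+n^{k-1}\le n^k$.
\end{proof}

In particular $N$ is locally finite, $x$ has infinite order, and $\Ga=N\rtimes\langle x\rangle$ is amenable.

\subsection{Spectral measures}
Let $\R\Ga$ act on $\ell^2(\Ga)$ by left multiplication, and let $\tr(T)=\langle T\delta_1,\delta_1\rangle$ be the von Neumann trace. The dimension $\dim_\Ga$ of a closed right-invariant subspace is the trace of its orthogonal projection. If $H\le\Ga$ is finite, the restriction of $\tr$ to $\R H$ is the normalised matrix trace of the regular representation of $H$.

Let $e_i=\frac1n\sum_{g\in G}g_i$. This is an orthogonal projection, and $x^je_ix^{-j}=e_{i+j}$. The Markov operator of the simple random walk is
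\[
M=\tfrac12(e_0x+x\inv e_0).
\]
For a Borel set $B$, the \emph{Kesten measure} $\mu_G(B)$ is the dimension of the spectral subspace of $M$ belonging to $B$. Its moments are the return probabilities $p_m=\tr(M^m)$.

Give the edge $\{i,i+1\}$ of $\Z$ the label $e_i$. For a path $\omega$ in $\Z$, let $e_\omega$ be the product of its labels in the order traversed. Expanding $M^m$ and moving all powers of $x$ to the right, we get
\begin{equation}\label{paths}
p_m=2^{-m}\sum_\omega\tr(e_\omega),
\end{equation}
where $\omega$ runs over the closed paths of length $m$ based at $0$. The odd moments vanish, so $\mu_G$ is symmetric.

The action of $\Ga$ on $G^\omega$ is called \emph{free} if the fixed set of each non-identity element is null for the uniform product measure. We use the following consequence of \cite[Theorems 4.4 and 5.11]{KSS}.

\begin{theorem}[Kambites, Silva and Steinberg]\label{kss}
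The equality $\mu_G=\kappa_n$ holds if and only if the action of $\Ga_G$ on $G^\omega$ is free.
\end{theorem}

\section{Finite subgroups, nilpotency and irredundant sequences}

In this section, we estimate the two quantities that will control $\mu_G$. One is the order of $H_k$. To define the other, call a sequence $\ga_1,\ldots,\ga_r$ \emph{irredundant} if $\ga_i\notin\langle\ga_1,\ldots,\ga_{i-1}\rangle$ for every $i$. Let $r(\ell)$ be the largest number of terms in an irredundant sequence of elements of $N$ of word length at most $\ell$.

\subsection{A recursion for the orders}
Let $\St(1)\le\Ga$ consist of the elements that fix the initial letter of every word. For $a\in G$, the rule $\ga(a,w)=(a,\p_a(\ga)w)$ defines a homomorphism $\p_a:\St(1)\to\Ga$, with $\p_a(x)=a_0\inv x$.

By \eqref{defx}, the element $g_1$ sends $(a,b,\ldots)$ to $(ga,(g\inv)^ab,\ldots)$. It follows that
\begin{equation}\label{normalise}
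h_0\inv g_1h_0=(g^h)_1\qquad(g,h\in G),
\end{equation}
a relation that also appears in \cite{Yang1}. Our plan is to lift this relation through $\p_1$ and observe how it fails under the other $\p_a$.

Put $\hat g_i=g_ig_{i+1}\inv=x^i\hat g_0x^{-i}$. Then $\hat g_0$ sends $(a,b,\ldots)$ to $(a,g^ab,\ldots)$. So $g\mapsto\hat g_i$ is a homomorphism into $\St(1)$, and for $i\ge0$ we have
\begin{equation}\label{sections}
\p_a(x^i)=\rho_ix^i,\qquad\p_a(\hat g_i)=\rho_i\,(g^a)_i\,\rho_i\inv,
\end{equation}
where $\rho_i=a_0\inv\cdots a_{i-1}\inv\in H_i$. Let $\hat H_k\le H_{k+1}$ be generated by the $\hat g_i$ with $0\le i<k$. Induction on $k$ using \eqref{sections} shows that $\p_a(\hat H_k)=H_k$ for every $a$.

For $g,h\in G$, define
\[
\theta(g,h)=\hat h_0\inv\,\hat g_1\,\hat h_0\,\bigl(\widehat{g^h}\bigr)_1\inv\in\hat H_2.
\]
By \eqref{normalise} and \eqref{sections}, we have $\p_a(\hat h_0)=(h^a)_0$ and $\p_a(\hat g_1)=(g^{aa})_1$. Hence
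\begin{equation}\label{theta}
\p_a(\theta(g,h))=t_1,\qquad\text{where }t=g^{aha}(g^{haa})\inv.
\end{equation}
In any quotient of $G$, the element $t$ is trivial exactly when $g$ commutes with $aha\inv h\inv$. In particular $\p_1(\theta(g,h))=1$.

\begin{lemma}\label{three}
If $G$ is not nilpotent of class at most two, then $|H_3|>n^3$ and the action of $\Ga$ is not free.
\end{lemma}
\begin{proof}
By \eqref{theta}, some $\theta(g,h)\in H_3$ is non-trivial. It fixes every word beginning with $1$, and $H_3$ is transitive on $G^3$.
\end{proof}

Write $1=\zeta^0\le\zeta^1\le\cdots$ for the upper central series of $G$. For $Q\trianglelefteq G$, let $H_k(Q)$ be the normal closure of $Q_0\cup\cdots\cup Q_{k-1}$ in $H_k$.

\begin{proposition}\label{lower}
Let $d\ge1$, and let $Q$ be a normal subgroup of $G$ not contained in $\zeta^{2d-2}$. Then
\[
\log_2|H_k(Q)|\ge\binom{k-d+1}{d}\qquad(k\ge d-1).
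\]
\end{proposition}
\begin{proof}
We use induction on $d$. For $d=1$, Lemma \ref{depth}(ii) gives $|H_k(Q)|\ge|Q|^k\ge2^k$.

Let $d\ge2$. Choose $h\in Q\setminus\zeta^{2d-2}$, then $a\in G$ with $aha\inv h\inv\notin\zeta^{2d-3}$, and then $g\in G$ that does not commute with $aha\inv h\inv$ modulo $\zeta^{2d-4}$. With $t$ as in \eqref{theta}, the normal closure $R$ of $t$ in $G$ is not contained in $\zeta^{2d-4}$.

Fix $k\ge1$, and let $L$ be the normal closure in $\hat H_k$ of the elements $\hat q_i$ with $q\in Q$ and $0\le i<k$. Then $L\le H_{k+1}(Q)$ and $\p_1(L)=H_k(Q)$. Put $K=L\cap\ker\p_1$, which is normal in $\hat H_k$.

Let $0\le i\le k-2$. Modulo $L$ we have $\hat h_i=1$ and $(\widehat{g^h})_{i+1}=\hat g_{i+1}$. Hence $x^i\theta(g,h)x^{-i}$ lies in $L$, and therefore in $K$. Its image under $\p_a$ is $\rho_it_{i+1}\rho_i\inv$. Since $\p_a(K)$ is normal in $H_k$, it contains $R_1,\ldots,R_{k-1}$, and so it contains $xH_{k-1}(R)x\inv$. We conclude that
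\[
|H_{k+1}(Q)|\ge|\p_1(L)|\,|K|\ge|H_k(Q)|\,|H_{k-1}(R)|.
\]
The required bound is trivial for $k=d-1$. It follows for larger $k$ from this inequality, the inductive hypothesis for $R$, and the identity $\binom{k-d+1}{d}+\binom{k-d+1}{d-1}=\binom{k-d+2}{d}$.
\end{proof}

\subsection{Nilpotent groups}
Write $C^j(H)$ for the lower central series of a group $H$, with $C^1(H)=H$. We shall bound the top half of this series for $H_k$ by counting commutators, and the bottom half by counting polynomials.

\begin{proposition}\label{nilpotent}
Let $G$ be nilpotent of class $c$, and put $d=\lceil c/2\rceil$.
\begin{enumerate}
\item[(i)] The group $H_k$ is nilpotent of class at most $c$, and its exponent divides $n^c$.
\item[(ii)] We have $\log|H_k|\asymp k^d$. If $c\le2$, then $|H_k|=n^k$.
\item[(iii)] We have $r(2^{c+2}k)\ge\log_n|H_k|$.
\end{enumerate}
\end{proposition}
\begin{proof}
Write $G$ as a quotient of a free nilpotent group $F$ of class $c$ and finite rank $s$. Consider the ring of integral polynomials in non-commuting variables $X_1,\ldots,X_s$, modulo terms of degree greater than $c$. Let $I$ be the ideal generated by the variables. By Magnus's theorem \cite[Chapter 5]{MKS}, sending the free generators to the elements $1+X_i$ embeds $F$ in the group $1+I$.

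Our formulas define permutations $x$ and $g_i$, for $g\in F$, of $\Omega=(1+I)^k$. The group $\tilde H=\langle g_i\mid g\in F,\ 0\le i<k\rangle$ preserves $F^k$, and induces $H_k$ on the quotient $G^k$.

The coefficients of the non-constant monomials in the $k$ letters form a system of $O(k)$ integer coordinates on $\Omega$. Give each coordinate $y$ the weight $|y|\in\{1,\ldots,c\}$ equal to the degree of its monomial. Let $\mathcal P_m$ be the additive group of integral polynomials in the coordinates having weighted degree at most $m$, with $\mathcal P_m=0$ for $m<0$. For $j\ge1$, let $U_j$ consist of the permutations $\ga$ of $\Omega$ such that
\[
f\circ\ga-f\in\mathcal P_{m-j}\qquad\text{for all $m$ and all }f\in\mathcal P_m.
\]
It suffices to check this condition when $f$ is a coordinate. As for unitriangular matrices, each $U_j$ is a group and $[U_i,U_j]\le U_{i+j}$. Also $U_{c+1}=1$.

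Multiplication and inversion in $1+I$ respect the grading, so composition with $x^{\pm1}$ preserves each $\mathcal P_m$. Thus $x$ normalises $U_1$. Left multiplication by a fixed element of $1+I$ changes each coefficient by a combination of coefficients of lower degree, so $g_0\in U_1$. Therefore $C^j(\tilde H)\le U_j$, and $H_k$ has class at most $c$.

Now $H_k$ is generated by at most $nk$ elements of order dividing $n$. Hence $C^j(H_k)/C^{j+1}(H_k)$ has exponent dividing $n$, and is generated by the at most $(nk)^j$ left-normed commutators of weight $j$ in these elements. This proves (i), and shows that
\[
\log|H_k:C^{d+1}(H_k)|=O(k^d).
\]

For $j\le c$, the map $\ga\mapsto(y\circ\ga-y)_y$ induces a homomorphism
\[
U_j\longrightarrow\bigoplus_y\mathcal P_{|y|-j}/\mathcal P_{|y|-j-1}
\]
with kernel $U_{j+1}$. The target is free abelian of rank $O(k^{c-j+1})$. So every subgroup of $U_{d+1}$ has a subnormal series with $O(k^{c-d})$ cyclic factors. The same then holds for $C^{d+1}(H_k)$, and (i) gives
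\[
\log|C^{d+1}(H_k)|=O(k^{c-d})=O(k^d).
\]
This is the upper bound in (ii). The lower bound is Proposition \ref{lower} with $Q=G$, since $2d-2<c$.

If $c=1$, then $H_k$ is abelian and has order $n^k$. Suppose that $c=2$. An element of $C^2(\tilde H)\le U_2$ adds to each letter a fixed element $z$ of degree two, depending on the position. That is, it multiplies the letter by $1+z$. Evaluating at $(1,\ldots,1)$ shows that $1+z\in F$, and $1+z\in[F,F]$ because it has no linear term. Hence $|C^2(H_k)|\le|[G,G]|^k$. The abelianisation of $H_k$ is a quotient of $(G/[G,G])^k$, so $|H_k|\le n^k$. Equality follows from Lemma \ref{depth}.

For (iii), list the left-normed commutators of weights $c,c-1,\ldots,1$ in elements of $G_0\cup\cdots\cup G_{k-1}$, in that order. Each has length at most $2^{c+2}k$. Delete those that lie in the subgroup generated by their predecessors. When a commutator of weight $j$ is adjoined, the subgroup generated so far lies between $C^{j+1}(H_k)$ and $C^j(H_k)$, so its order is multiplied by at most $n$. At least $\log_n|H_k|$ terms must therefore survive.
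\end{proof}

The equality $|H_k|=n^k$ for $c=2$ also follows from Yang's presentation \cite{Yang2}.

\subsection{Non-nilpotent groups}
If $G$ is not nilpotent, commutators of bounded weight no longer suffice to produce enough short elements. We instead repeat the recursion of Proposition \ref{lower} in a vector space spanned by conjugates of a single element.

Let $B$ be a non-nilpotent section of $G$ of least order. All proper subgroups of $B$ are nilpotent. By Schmidt's theorem \cite[III.5.2]{Huppert}, we have $B=V\rtimes A$, where $V$ has prime power order and $A$ is cyclic of coprime order. Minimality forces the Frattini subgroup of $V$ to be trivial, and $A$ to act faithfully and irreducibly. Consequently, for some finite field $\F$,
\begin{equation}\label{affine}
B=V\rtimes A,\qquad V=(\F,+),\qquad 1\ne A\le\F^\times,
\end{equation}
where conjugation $v\mapsto\alpha v\alpha\inv$ is multiplication by $\alpha$ in $\F$.

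\begin{proposition}\label{nonnilpotent}
If $G$ is not nilpotent, then $r(2k)\ge(3/2)^{k-1}$ for all $k\ge1$.
\end{proposition}
\begin{proof}
An irredundant sequence lifts through \eqref{section} to an irredundant sequence. Lifting words letter by letter preserves both their lengths and their exponent sums in $x$. We may therefore assume that $G$ is the group \eqref{affine}.

Let $\bar w\in A^\omega$ denote the image of $w\in G^\omega$. Let $\mathcal T$ be the $\F$-vector space of all functions $\xi:A^\omega\to\F^\omega$. We regard $\xi$ as the permutation of $G^\omega$ that multiplies $w(j)$ on the left by $\xi(\bar w)(j)\in V$, for each $j$. Write $\ga\cdot\xi=\ga\xi\ga\inv$. For $s\in A^\omega$ and $y=x\inv s$, formula \eqref{defx} gives
\[
(x\cdot\xi)(s)(j)=y(j-1)\inv\bigl(\xi(y)(j)-\xi(y)(j-1)\bigr),
\]
where $\xi(y)(-1)=0$. For $\alpha\in A$, the sequence $(\alpha_0\cdot\xi)(s)$ is $\xi(\alpha_0\inv s)$ with its initial entry multiplied by $\alpha$. Thus $\mathcal T$ is a module for the group algebra of $\langle x,A_0\rangle$ over $\F$. Below, an element of $A$ without a subscript acts as a scalar.

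Let $u\in V_0$ be the constant function $(1,0,0,\ldots)$. At $s=(a,b,\ldots)$, the functions $x\cdot u$ and $x(x-1)\cdot u$ take the values
\[
(1,-a\inv,0,\ldots)\qquad\text{and}\qquad(0,-a^{-2},a^{-2}b\inv,0,\ldots).
\]
Hence $u$, $x\cdot u$ and $x(x-1)\cdot u$ are eigenvectors of $\alpha_0$, with eigenvalues $\alpha$, $\alpha$ and $\alpha^2$ respectively.

Put $\hat u=(1-x)\cdot u$ and $\hat A_0=\{\hat\alpha_0\mid\alpha\in A\}$. Define
\begin{align*}
W_k&=\operatorname{span}\{\sigma\cdot u\mid\sigma\in(A_0x)^i,\ 0\le i<k\},\\
\hat W_k&=\operatorname{span}\{\sigma\cdot\hat u\mid\sigma\in(\hat A_0x)^i,\ 0\le i<k\}.
\end{align*}
Since $\hat\alpha_0x=\alpha_0x\alpha_0\inv$, we have $(\hat A_0x)^i\subseteq(A_0x)^iA_0$. As $A_0$ acts on $\hat u$ by scalars, it follows that $\hat W_k\subseteq W_{k+1}$. Moreover $\hat W_k\subseteq\St(1)$, whereas $u\notin\St(1)$. So
\begin{equation}\label{step}
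\dim W_{k+1}\ge\dim\hat W_k+1.
\end{equation}

For $a\in A$, the map $\p_a$ is linear on $\hat W_k$: it sends $\xi$ to the function whose value at $s$ is $\xi(a,s)$ with the initial entry deleted. We have $\p_a(\hat u)=a\inv u$ and $\p_a(\hat\alpha_0x)=(\alpha a\inv)_0x$. Thus $\p_a$ maps $(\hat A_0x)^i$ onto $(A_0x)^i$, and $\hat W_k$ onto $W_k$.

Now fix $1\ne a\in A$, and consider
\[
\eta=(\hat a_0-a^2)\,x(x-1)\cdot\hat u\in\hat W_3.
\]
The eigenvalues found above give $\p_1(\eta)=(a_0-a^2)x(x-1)\cdot u=0$. On the other hand,
\begin{align*}
\p_a(\eta)&=a\inv(a_0-a^2)\,a_0\inv x\,(a_0\inv x-1)\cdot u\\
&=a\inv(a_0-a^2)\,a_0\inv\bigl(a\inv x(x-1)+(a\inv-1)x\bigr)\cdot u\\
&=(a\inv-1)^2\,x\cdot u.
\end{align*}

Let $k\ge2$. The kernel of $\p_1$ on $\hat W_k$ contains $\sigma\cdot\eta$ for all $\sigma\in(\hat A_0x)^i$ with $0\le i\le k-3$. The images of these vectors under $\p_a$, together with $u$, span $W_{k-1}$, because $A_0$ acts on $x\cdot u$ by scalars. Hence $\dim\hat W_k\ge\dim W_k+\dim W_{k-1}-1$. By \eqref{step},
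\[
\dim W_{k+1}\ge\dim W_k+\dim W_{k-1}.
\]
Since $\dim W_1=1$ and $\dim W_2=2$, we obtain $\dim W_k\ge(3/2)^{k-1}$.

Choose a basis of $W_k$ from its defining spanning set. Its members are elements $\sigma u\sigma\inv$ of $N$ of length at most $2k$, and linear independence makes them irredundant.
\end{proof}

\section{Calculation of the Kesten spectral measures}

In this section, we turn the preceding estimates into information about $\mu_G$.

\subsection{Atoms common to all Cayley machines}
The eigenvectors constructed by Dicks and Schick \cite{DS} for wreath products have analogues in every $\Ga_G$, although the $e_i$ need no longer commute.

\begin{proposition}\label{atoms}
For every $G$, there is an inequality of measures
\[
\mu_G\ge\sum_{q=2}^\infty\frac{(n-1)^2}{|H_q|}\sum_{p=1}^{q-1}\delta_{\cos\frac pq\pi}.
\]
\end{proposition}
\begin{proof}
Let $\mathcal E_q\subseteq\ell^2(\Ga)$ be the space of solutions of
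\begin{equation}\label{system}
e_0v=e_{q-1}v=0,\qquad e_iv=v\quad(0<i<q-1).
\end{equation}
We first solve these equations in the permutation module $\R[G^q]$ of $H_q$. By Lemma \ref{depth}, for $0\le a\le b<q$ the product $e_a\cdots e_b$ acts there as the orthogonal projection onto the invariants of $\langle G_a,\ldots,G_b\rangle$. This projection has rank $n^{q-(b-a+1)}$.

The vectors fixed by $e_1,\ldots,e_{q-2}$ therefore form a space of dimension $n^2$. On this space, each of $e_0$ and $e_{q-1}$ acts as the orthogonal projection onto an $n$-dimensional subspace containing the constants; for $e_{q-1}$, take adjoints in the preceding statement. So the solutions of \eqref{system} form a space of dimension at least $n^2-2n+1$. A transitive permutation module embeds in the regular module, and hence
\[
\dim_\Ga\mathcal E_q\ge(n-1)^2/|H_q|.
\]

The spaces $x^{-j}\mathcal E_q$, for $q\ge2$ and $1\le j<q$, are pairwise orthogonal. Indeed, on $x^{-j}\mathcal E_q$ the projections $e_{-j}$ and $e_{q-1-j}$ vanish, and all those in between act as the identity. As $-j<0\le q-1-j$, any two of these spaces admit some $e_i$ that vanishes on one and fixes the other.

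Finally, we have
\[
2Mx^{-j}v=x^{-j+1}e_{j-1}v+x^{-j-1}e_jv.
\]
For $v\in\mathcal E_q$ and $1\le p<q$, it follows that $\sum_{j=1}^{q-1}\sin(jp\pi/q)\,x^{-j}v$ lies in the eigenspace of $M$ for $\cos\frac pq\pi$. As $v$ varies, these vectors form a right-invariant copy of $\mathcal E_q$. The copies belonging to distinct pairs $(p,q)$ are orthogonal, which proves the inequality.
\end{proof}

\subsection{Groups with non-trivial centre}
Let $Z$ be a central subgroup of $G$ of order $z>1$. The group $Z^\omega$ acts on $G^\omega$ by letterwise multiplication. It is normalised by $x$, is centralised by $G_0$, and contains $Z_0$. Hence every $Z_i$ is central in $N$. Put
\[
\bar H_k=H_k/Z_0Z_1\cdots Z_{k-1}.
\]
This group has order $|H_k|/z^k$, by Lemma \ref{depth}. Define a symmetric operator $J_k$ on $(\R\bar H_k)^{k+1}$ by
\[
J_k=\frac12\begin{pmatrix}
0&e_0&&\\
e_0&0&\ddots&\\
&\ddots&\ddots&e_{k-1}\\
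&&e_{k-1}&0
\end{pmatrix},\qquad J_0=(0).
\]
Let $\#_k(\lambda)$ be the multiplicity of $\lambda$ as an eigenvalue of $J_k$. The next proof cuts $\Z$ into finite intervals, as is done for wreath products in \cite{DS,LNW}. The point is that the centre alone suffices to make the cuts.

\begin{theorem}\label{centre}
If $G$ has a central subgroup of order $z>1$, then $\mu_G$ is the discrete measure
\begin{equation}\label{formula}
\mu_G=\Bigl(1-\frac1z\Bigr)^2\sum_{k=0}^\infty\frac1{|H_k|}\sum_\lambda\#_k(\lambda)\,\delta_\lambda.
\end{equation}
\end{theorem}
\begin{proof}
Let $e_i'=\frac1z\sum_{g\in Z}g_i$. This is a central projection of $\R N$ with $e_ie_i'=e_i$. For $a\le b$, set
\[
\Pi_{a,b}=(1-e'_{a-1})\,e'_a\cdots e'_{b-1}\,(1-e'_b).
\]
By \eqref{defx}, the element $g_{-1}$ multiplies every letter on the left by $g$. Together with Lemma \ref{depth}(i), this shows that $g_{-1}h_k\in H_k$ only if $g=h=1$. Thus, for $T\in\R H_k$,
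\begin{equation}\label{cut}
\tr(T\Pi_{0,k})=\Bigl(1-\frac1z\Bigr)^2\tr(Te_0'\cdots e_{k-1}')
=\Bigl(1-\frac1z\Bigr)^2\frac{\Tr(T)}{|H_k|},
\end{equation}
where $\Tr$ is the ordinary trace on $\R\bar H_k$.

The projections $\Pi_{a,b}$ with $a\le0\le b$ are pairwise orthogonal. By \eqref{cut}, their traces add up to $(1-1/z)^2\sum_k(k+1)z^{-k}=1$, so their sum is the identity. Insert this sum in \eqref{paths}. If $\omega$ leaves $[a,b]$, then it uses the label $e_{a-1}$ or $e_b$, and so $e_\omega\Pi_{a,b}=0$.

Translate each interval $[a,b]$ of length $k$ to $[0,k]$. The remaining paths then become all the closed paths of length $m$ in $[0,k]$, with arbitrary base point. By \eqref{cut},
\[
p_m=\Bigl(1-\frac1z\Bigr)^2\sum_{k=0}^\infty\frac{\Tr(J_k^m)}{|H_k|}.
\]
Since $\|J_k\|\le1$, the two sides of \eqref{formula} are measures on $[-1,1]$ with the same moments. They are therefore equal.
\end{proof}

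If $G$ is abelian and $Z=G$, then $\bar H_k$ is trivial and $2J_k$ is the adjacency matrix of a path. In this case \eqref{formula} is \eqref{kappa}, with $q=k+2$.

\subsection{The edge of the spectrum}
Many independent elements of small length are known to force strong isoperimetric inequalities; see Erschler and Zheng \cite{EZ}, and the work of Gromov and of Saloff-Coste and Zheng discussed there. We need a spectral form of this principle. We prove it by the matrix Chernoff method of Ahlswede and Winter \cite{AW}. Write $\Phi(\ep)=\mu_G([1-\ep,1])$.

\begin{lemma}\label{chernoff}
For every $\ell\ge1$, we have $\Phi\bigl(1/(4n\ell^2)\bigr)\le\exp(-r(\ell)/8)$.
\end{lemma}
\begin{proof}
Put $\ep=1/(4n\ell^2)$ and $r=r(\ell)$. Choose an irredundant sequence $\ga_1,\ldots,\ga_r$ of elements of $N$ of length at most $\ell$. Let $y_i=(\ga_i+\ga_i\inv)/2$ and $Y_i=y_1+\cdots+y_i$.

Let $f$ be a unit vector in the spectral subspace of $M$ for $[1-\ep,1]$. Then
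\[
\sum_{s\in S}\|sf-f\|^2=4n(1-\langle Mf,f\rangle)\le\ell^{-2}.
\]
Hence $\|\ga_if-f\|\le1$ for all $i$, and $\langle Y_rf,f\rangle\ge r/2$. So this subspace meets the spectral subspace of $Y_r$ for $(-\infty,r/2)$ trivially. Comparing dimensions, we get for every $t>0$
\[
\Phi(\ep)\le\tr\bigl(\mathbf 1_{[r/2,\infty)}(Y_r)\bigr)\le\exp(-tr/2)\,\tr(\exp(tY_r)).
\]

All the $y_i$ lie in the group algebra of a finite group. We may therefore apply the Golden--Thompson inequality $\tr\exp(X+Y)\le\tr(\exp X\exp Y)$ for symmetric matrices \cite[IX.3]{Bhatia}. As $\|y_i\|\le1$, convexity gives $\exp(ty_i)\le\cosh t+y_i\sinh t$. Thus
\[
\tr\exp(tY_i)\le\tr\bigl(\exp(tY_{i-1})(\cosh t+y_i\sinh t)\bigr)=\cosh t\cdot\tr\exp(tY_{i-1}).
\]
The equality holds because $\exp(tY_{i-1})$ is supported on $\langle\ga_1,\ldots,\ga_{i-1}\rangle$, which does not contain $\ga_i^{\pm1}$. Since $\cosh t\le\exp(t^2/2)$, we obtain $\Phi(\ep)\le\exp(r(t^2-t)/2)$. Take $t=1/2$.
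\end{proof}

The upper and lower estimates now match, for every finite group.

\begin{theorem}\label{edge}
Let $G$ be a non-trivial finite group, and let $\ep\to0$ and $m\to\infty$.
\begin{enumerate}
\item[(i)] If $G$ is nilpotent of class $c$ and $d=\lceil c/2\rceil$, then
\[
-\log\mu_G([1-\ep,1])\asymp\ep^{-d/2},\qquad-\log p_{2m}\asymp m^{d/(d+2)}.
\]
\item[(ii)] If $G$ is not nilpotent, then
\[
\log\bigl(-\log\mu_G([1-\ep,1])\bigr)\asymp\ep^{-1/2},\qquad-\log p_{2m}\asymp\frac m{\log^2m}.
\]
\end{enumerate}
\end{theorem}
\begin{proof}
For $q=\lceil\pi/\sqrt{2\ep}\,\rceil$ we have $\cos(\pi/q)\ge1-\ep$. Put $\ell=\lfloor(4n\ep)^{-1/2}\rfloor$. Proposition \ref{atoms} and Lemma \ref{chernoff} give
\[
r(\ell)/8\le-\log\Phi(\ep)\le\log|H_q|.
\]
In case (i), the estimate for $\Phi$ follows from Proposition \ref{nilpotent}. In case (ii), it follows from Proposition \ref{nonnilpotent} and Lemma \ref{depth}(iii).

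Since $\mu_G$ is symmetric,
\[
(1-\ep)^{2m}\Phi(\ep)\le p_{2m}\le2\Phi(\ep)+(1-\ep)^{2m}.
\]
In case (i), take $\ep=m^{-2/(d+2)}$ on both sides. In case (ii), take $\ep=(\beta\log m)^{-2}$. For the lower bound, choose $\beta>0$ so small that eventually $-\log\Phi(\ep)\le\sqrt m$. For the upper bound, choose $\beta$ so large that eventually $-\log\Phi(\ep)\ge m$.
\end{proof}

For example, the cyclic and dihedral groups of order $16$ give the same KNS measure, but $-\log p_{2m}$ has order $m^{1/3}$ for the first and $m^{1/2}$ for the second.

\subsection{Comparison with the KNS measure}
We shall use a theorem of Thom \cite[Theorem 4.3]{Thom}: for an element of the rational group algebra of a sofic group, Galois conjugate eigenvalues have eigenspaces of equal von Neumann dimension. It applies to $M$, since amenable groups are sofic.

\begin{theorem}\label{range}
For a finite group $G$ of order $n\ge2$, the following are equivalent:
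\begin{enumerate}
\item $G$ is nilpotent of class at most two;
\item the action of $\Ga_G$ on $G^\omega$ is free;
\item $\mu_G=\kappa_n$;
\item $\mu_G$ gives full mass to the set $\{\cos\alpha\pi\mid\alpha\in\Q\}$.
\end{enumerate}
\end{theorem}
\begin{proof}
If (1) holds, then Propositions \ref{nilpotent} and \ref{atoms} give $\mu_G\ge\kappa_n$. Both are probability measures, so (3) holds. Conditions (2) and (3) are equivalent by Theorem \ref{kss}, and (3) implies (4). It remains to show that (4) fails whenever (1) does.

Suppose first that $G$ is nilpotent of class at least three, and apply Theorem \ref{centre} to its centre. By \eqref{normalise}, the sets $G_0G_1$ and $G_1G_2$ are subgroups. Their averaging projections are $P=e_0e_1=e_1e_0$ and $P'=e_1e_2=e_2e_1$. We let these act on $\R\bar H_3$. If they commuted there, comparing supports would show that the image of $G_0G_1G_2$ is a subgroup, and hence all of $\bar H_3$. This would give $|\bar H_3|\le(n/z)^3$, contrary to Lemma \ref{three}.

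As $P$ and $P'$ do not commute, $PP'P$ has an eigenvalue $t\in(0,1)$. This matrix is rational and has its spectrum in $[0,1]$, so all Galois conjugates of $t$ lie in $(0,1)$. Their product is not an integer, so $t$ is not an algebraic integer.

Let $v$ be an eigenvector for $t$. The plane spanned by $v$ and $P'v$ is fixed pointwise by $e_1$, and is invariant under $P$ and $P'$. On this plane both projections have rank one, and $P'P$ has trace $t$. For a scalar $y$, the operator $(y-P')(y-P)$ on the plane thus has trace $2y^2-2y+t$ and determinant $y^2(y-1)^2$. Hence
\[
\det\bigl((y-P')(y-P)-y\bigr)=y\bigl(y(y-2)^2-t\bigr).
\]
Choose $s\in(0,1)$ with $s^2(s^2-2)^2=t$. There is then a non-zero $f$ in the plane with $(s^2-P')(s^2-P)f=s^2f$. Put $f'=s\inv(s^2-P)f$. Direct substitution shows that
\[
(s\inv Pf,\ f,\ f',\ s\inv P'f')
\]
is an eigenvector of $J_3$ with eigenvalue $s/2$. So $s/2$ is an atom of $\mu_G$. But $s$ is not an algebraic integer, since $t$ is not, whereas $2\cos\alpha\pi$ is one for every $\alpha\in\Q$. Thus (4) fails.

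Now suppose that $G$ is not nilpotent and that (4) holds. For $q\ge1$, the set $\Sigma_q=\{\cos(2\pi j/q)\mid(j,q)=1\}$ is a Galois orbit with at most $q$ elements. By Thom's theorem and Theorem \ref{edge}(ii), there is $\beta>0$ such that, for all large $q$,
\[
\mu_G(\Sigma_q)\le q\,\Phi(2\pi^2/q^2)\le q\exp(-\exp(\beta q)).
\]
Let $f$ be the monic polynomial with a simple root at each point of $\Sigma_1\cup\cdots\cup\Sigma_k$. Its degree $D$ is at most $k^2$, and $|f|\le2^D$ on $[-1,1]$. The element $x^D$ has word length $D$. Its coefficient in $f(M)$ is therefore its coefficient in $M^D$, which is at least $(2n)^{-D}$. By (4), for all large $k$,
\[
(2n)^{-2k^2}\le\|f(M)\delta_1\|^2=\int f^2\,\mathrm d\mu_G\le4^{k^2}\sum_{q>k}q\exp(-\exp(\beta q)).
\]
The right-hand side decays doubly exponentially in $k$, which is a contradiction.
\end{proof}

\section{The geometry and torsion of the groups $\Ga_G$}

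In this section, we record two consequences for the structure of $\Ga_G$.

Pittet and Saloff-Coste \cite{PSC} proved that the return probabilities of a finitely generated group are invariant under quasi-isometry, up to constant factors in value and in time. So the orders of $-\log p_{2m}$ in Theorem \ref{edge} hold for every finite symmetric generating set. We also obtain a converse to Yang's theorem.

\begin{corollary}
The group $\Ga_G$ is quasi-isometric to $K\rwr\Z$ for some non-trivial finite group $K$ if and only if $G$ is nilpotent of class at most two.
\end{corollary}
\begin{proof}
Sufficiency is proved in \cite{SS,Yang2}. The quasi-isometry type of $K\rwr\Z$ depends only on $|K|$, so for necessity we may take $K$ abelian. Then $K\rwr\Z\cong\Ga_K$ has $-\log p_{2m}\asymp m^{1/3}$. By Theorem \ref{edge}, this order occurs only in class at most two.
\end{proof}

It was conjectured in \cite{KSS} that $\Ga_G$ has unbounded torsion for every non-abelian $G$. Yang \cite{Yang1} found counterexamples of class two. The complete answer is as follows.

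\begin{theorem}
The group $\Ga_G$ has bounded torsion if and only if $G$ is nilpotent.
\end{theorem}
\begin{proof}
The torsion elements are those of $N$, and each is conjugate into some $H_k$. So the nilpotent case follows from Proposition \ref{nilpotent}(i). For the converse, \eqref{section} allows us to assume that $G$ is the group \eqref{affine}.

Let $\Lambda$ be the stabiliser of the word $(1,1,\ldots)$ in $\langle A_i\mid i\ge0\rangle$. The $A_i$ act on the quotient $A^\omega$ by translations. Hence $\Lambda$ acts trivially there, and preserves $V^\omega=\F^\omega$. Each of $x^{\pm1}$ and $\alpha_0$ transforms the $V$-components of a word by a lower triangular matrix depending only on its $A$-components. So $\Lambda$ acts linearly on $\F^\omega$. Its matrices are unitriangular, because each letter is multiplied on the left by a function of the earlier ones.

Take $1\ne g\in A$ and put $\lambda=(g\inv-1)(g-1)\ne0$. By \eqref{theta}, the element $\theta(g,g)\in\Lambda$ acts on $\F^\omega$ by
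\[
(a,b,b',\ldots)\longmapsto(a,\ b+\lambda a,\ b'-\lambda a,\ldots).
\]
Its first subdiagonal is $(\lambda,0,0,\ldots)$.

Given $\ga\in\Lambda$, replace each $\alpha_i$ by $\hat\alpha_i$ in a word for $\ga$. This gives $\hat\ga\in\Lambda$ with $\p_1(\hat\ga)=\ga$. Deleting the first row and column of the matrix of $\hat\ga$ leaves the matrix of $\ga$. By iteration, for every $j\ge0$ some element of $\Lambda$ has first subdiagonal $(*,\ldots,*,\lambda,0,0,\ldots)$ with $j$ stars.

First subdiagonals add under multiplication. Working down from $j=k-1$ to $j=0$, we find $\ga\in\Lambda$ whose first $k$ subdiagonal entries are all non-zero. On the first $k+1$ coordinates we then have $(\ga-1)^k\ne0$. The order of this unipotent matrix is a power $e$ of the characteristic, and $(\ga-1)^e=0$, so $e>k$.
\end{proof}

The main question left open is whether $\mu_G$ is discrete when $G$ has trivial centre; we do not know the answer even for $S_3$. Proposition \ref{atoms} supplies a dense set of atoms, and Theorem \ref{range} shows that some mass lies elsewhere. It would also be interesting to know whether the ratios implicit in Theorem \ref{edge} converge.

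\end{document}
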